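\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newcommand{\Proof}{\par{\bf Proof: }}
\newcommand{\QED}{{\bf Q.E.D.}\par}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\SO}{{\bf SO}}
\newcommand{\SU}{{\bf SU}}
\newcommand{\PU}{{\bf PU}}
\newcommand{\PSO}{{\bf PSO}}
\newcommand{\Sp}{{\bf Sp}}
\newcommand{\Spin}{{\bf Spin}}
\newcommand{\g}{\mathfrak g}
\begin{document}
\title{Scalar curvature and injectivity radius\\ of symmetric spaces}
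\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gromov asked whether the canonical metric of a compact irreducible symmetric
space maximizes the product of the minimal scalar curvature and the squared
injectivity radius. We show that this fails, even locally, for $\SO(n)$,
$n\geq5$, for $\PU(n)$, $n\geq4$, and for the real Grassmannians of higher rank
in $\R^n$, $n\geq6$. We also determine all compact simple Lie groups whose
bi-invariant metric is a local maximum among left-invariant metrics.
\end{abstract}

\tableofcontents
\newpage
\parindent=0pt
\parskip=5pt

\section{Introduction}

A positive lower bound on the scalar curvature $\kappa$ of a closed Riemannian
manifold does not control its diameter or its volume in dimensions above two,
but it does control its injectivity radius. By a theorem of Green \cite{Green}
and Berger, the scale invariant quantity
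$$
 \sigma(M,g):=\min_M\kappa_g\cdot\inj(M,g)^2
$$
is at most $m(m-1)\pi^2$ on any closed $m$--dimensional manifold. The round
sphere attains this value.

Round spheres are extremal in a second sense. Llarull \cite{Ll} showed that
their metric cannot be enlarged without decreasing the scalar curvature
somewhere. Goette and Semmelmann \cite{GS} extended this to the compact
symmetric spaces of non-zero Euler characteristic, and compact semisimple Lie
groups were treated recently in \cite{Bi}.

One may expect Green's theorem to extend to symmetric spaces as well. Call a
metric $g$ on $M$ {\em extremal} if $\sigma(M,g')\leq\sigma(M,g)$ for all
metrics $g'$ on $M$. Gromov considers this property for several notions of
radius in \cite{Gro}. Singling out the injectivity radius, he asks whether the
compact irreducible symmetric spaces are extremal. The purpose of this paper is
to answer this question in the negative.

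In the second section, we describe deformations of a symmetric metric which
keep all shortest closed geodesics together with their length. Their effect on
the scalar curvature is of second order and is governed by the Casimir operator.
The mean scalar curvature increases as soon as the Casimir eigenvalue of the
deformation is less than twice that of the adjoint representation.

In the third section, we apply this to compact simple Lie groups. The
bi-invariant metric is a local maximum of $\sigma$ among left-invariant metrics
if and only if no non-zero quadratic form vanishes on the velocities of all
shortest closed geodesics. This condition fails precisely for
$$
 \SO(n)\ (n\geq5),\qquad \PSO(2m)\ (m\geq5),\qquad \PU(n)\ (n\geq4)
$$
and for three further groups (Theorems \ref{crit} and \ref{list}). Each of these
groups carries homogeneous metrics arbitrarily close to the bi-invariant one
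which have the same injectivity radius and larger scalar curvature. They also
have smaller volume, so the bi-invariant metric does not minimize Berger's
isoembolic ratio $\vol/\inj^{\dim}$ (see \cite{Ber}) either.

Our condition is an analogue of Voronoi's notion of a perfect lattice \cite{Vo},
which was adapted to systoles by Bavard \cite{Ba}. For $\SO(n)$ the deformation
consists in adding a $4$--form to the scalar product of $\Lambda^2\R^n$, a
device which Thorpe \cite{Th} used for curvature operators. The second variation
of the scalar curvature was studied by Jensen \cite{Je} for groups and by Koiso
\cite{Ko} for symmetric spaces.

In the last section, we show that the real Grassmannians $\Gr_p(\R^n)$ with
$n\geq6$ and $2\leq p\leq n-2$ are not extremal (Theorem \ref{grass}). Here the
deformed metrics are in general not homogeneous, and a correction term is needed
to increase the scalar curvature at every point. All our examples have
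non-trivial fundamental group. Whether the simply connected irreducible symmetric
spaces are extremal is not decided here.

\section{Deformations preserving the injectivity radius}

Let $M=U/K$ be an irreducible symmetric space of compact type, with universal
covering $\tilde M$ and group of deck transformations $\Gamma$. We normalize the
metric $g$ by $\Ric=\frac12g$, so that it is induced by the negative of the
Killing form of $U$. The associated Casimir operator $\Cas$ acts as $1$ on the
adjoint representation. On tensor fields over $M$ it coincides with the
Lichnerowicz Laplacian $\Delta_L$ (\cite{Ko}).

By Klingenberg's lemma (\cite[Ch.~5]{CE}), the injectivity radius of a closed
manifold is the smaller of the conjugate radius and half the length of a shortest
closed geodesic. Hence every metric $g'$ on $M$ satisfies
\begin{equation}\label{kling}
 \inj(M,g')=\min\big\{\inj(\tilde M,g'),\ \tfrac12\sys(M,g')\big\},
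\end{equation}
where $\sys$ is the length of a shortest non-contractible loop. Moreover, the
injectivity radius of a closed manifold depends continuously on the metric in the
$C^2$--topology (\cite{Eh}).

If $b^2$ is the maximal sectional curvature of $g$, then the conjugate radius is
$\pi/b$, and $\tilde M$ contains closed geodesics of length $2\pi/b$
(\cite[Ch.~VII, \S11]{He}). Thus for both $(M,g)$ and $(\tilde M,g)$ the
injectivity radius is half the length of a shortest closed geodesic. Set
$\ell:=2\inj(M,g)$. The closed geodesics $\gamma:\R/\Z\to M$ of length $\ell$
and their velocity vectors will be called {\em short}. The symmetric bilinear
forms $h$ with $h(v,v)=0$ for all short vectors $v$ form a homogeneous, hence
parallel, subbundle
$$
 \mathcal I\subset\Sym^2T^*M.
$$

\begin{defin}
A section $h$ of $\mathcal I$ is {\em inert} if $(\nabla_vh)(v,\cdot)=0$ for all
short vectors $v$.
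\end{defin}

As the isotropy representation is irreducible, the average of $v\otimes v$ over
an isotropy orbit of short vectors is a positive multiple of the inverse metric.
Therefore all sections of $\mathcal I$ are trace free, and inert sections are
divergence free in addition.

Let $h$ be inert and let $\gamma$ be short. The derivative of the functional
$\int h(\dot\gamma,\dot\gamma)$ at $\gamma$ in the direction of a periodic vector
field $Y$ equals
$$
 \int_0^1\Big((\nabla_Yh)(\dot\gamma,\dot\gamma)
 -2(\nabla_{\dot\gamma}h)(\dot\gamma,Y)\Big)=0,
$$
where the first term vanishes because $\mathcal I$ is parallel. The energy of a
curve is linear in the metric. Consequently $\gamma$ is a closed geodesic of
length $\ell$ for each of the metrics $g+th$. The next lemma shows that no
shorter ones appear.

\begin{lemma}\label{injlem}
Assume $\inj(M,g)<\inj(\tilde M,g)$. Let $h$ be inert and let $k$ be any section
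of $\mathcal I$. Then there is a constant $C$ such that for all small $t,s\in\R$
$$
 \inj(M,g)-Cs^2\ \leq\ \inj(M,g+th+sk)\ \leq\ \inj(M,g).
$$
\end{lemma}

\Proof
Write $g_{t,s}:=g+th+sk$. By assumption the short geodesics are not contractible,
and by continuity $\inj(\tilde M,g_{t,s})$ stays above a fixed number greater
than $\ell/2$. The short geodesics have length $\ell$ for $g_{t,s}$, so the upper
bound follows from (\ref{kling}). For the lower bound we have to estimate the
systole.

Let $d_{t,s}$ be the distance function of $(\tilde M,g_{t,s})$. For
$\tau\in\Gamma\setminus\{1\}$ consider the function
$$
 f_{t,s}(x,y):=d_{t,s}(x,y)^2+d_{t,s}(y,\tau x)^2
$$
on $\tilde M\times\tilde M$. Its minimum over $x$, $y$ and $\tau$ equals
$\frac12\sys(M,g_{t,s})^2$. As $\Gamma$ is finite, it suffices to consider a
fixed $\tau$ with $\min f_{0,0}=\ell^2/2$. This minimum is attained on the
compact set $\mathcal C$ of all pairs
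$(\tilde\gamma(0),\tilde\gamma(\frac12))$, where $\tilde\gamma$ is a lift of a
short geodesic $\gamma$ with $\tilde\gamma(1)=\tau\tilde\gamma(0)$. On
$\mathcal C$ both distances equal $\ell/2$, which is less than the injectivity
radius of $\tilde M$. Hence $f_{t,s}(x,y)$ is smooth in all four variables for
$(x,y)$ near $\mathcal C$ and small $t,s$.

We claim that $\mathcal C$ is a non-degenerate critical manifold of $f_{0,0}$.
This is an instance of variational completeness (\cite{BS}). A tangent vector to
$\tilde M\times\tilde M$ at a point of $\mathcal C$ determines a periodic vector
field $J$ along $\gamma$ which is a Jacobi field on $[0,\frac12]$ and on
$[\frac12,1]$. By the second variation formula, the vector lies in the kernel of
the Hessian if and only if $J'$ has no jumps. In that case $J$ is a periodic
Jacobi field. Since the curvature is parallel and $J$ is bounded, $J'(0)$ is
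orthogonal to the kernel of $R(\cdot,\dot\gamma)\dot\gamma$. This means
$J'(0)\in[\mathfrak k,\dot\gamma(0)]$, where $\mathfrak k$ is the isotropy
algebra at $\gamma(0)$. The infinitesimal transvections realize every value
$J(0)$ with vanishing derivative. So $J$ is the restriction of a Killing field of
$M$, and the kernel of the Hessian is tangent to the orbit of the given point.
Thus every orbit in $\mathcal C$ is non-degenerate, hence isolated, and
$\mathcal C$ is a finite union of such orbits.

By Taylor's formula there are now a tubular neighbourhood of $\mathcal C$ and a
constant $a>0$ such that, for small $t,s$,
\begin{equation}\label{taylor}
 f_{t,s}(z)\ \geq\ f_{t,s}(c)-|df_{t,s}(c)|\,r+ar^2
 \ \geq\ f_{t,s}(c)-\frac{|df_{t,s}(c)|^2}{4a}.
\end{equation}
Here $z$ lies in this neighbourhood, $c\in\mathcal C$ is its foot point and $r$
is the distance from $c$ to $z$. Outside of the neighbourhood we have
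$f_{t,s}>\ell^2/2$ for small $t,s$.

For $s=0$ the curve $\tilde\gamma$ belonging to $c$ is a geodesic of $g_{t,0}$.
Its two halves have length $\ell/2$, so they are minimizing. This gives
$f_{t,0}(c)=\ell^2/2$ and $df_{t,0}(c)=0$, and also
$$
 \frac{\partial}{\partial s}\Big|_{s=0}f_{t,s}(c)
 =\frac12\int_0^1k(\dot\gamma,\dot\gamma)=0.
$$
Hence $f_{t,s}(c)=\ell^2/2+O(s^2)$ and $df_{t,s}(c)=O(s)$, uniformly in $t$ and
$c$. Now (\ref{taylor}) yields $\min f_{t,s}\geq\ell^2/2-O(s^2)$.
\QED

We turn to the scalar curvature. Write $\delta\delta k:=\nabla^i\nabla^jk_{ij}$.
By \cite[Th.~1.174]{Bes}, the derivative of the scalar curvature at any metric in
the direction $k$ is
\begin{equation}\label{lin}
 \kappa'(k)=\Delta\tr k+\delta\delta k-\langle\Ric,k\rangle,
\end{equation}
and the derivative of the Ricci tensor in a trace free and divergence free
direction $h$ is $\frac12\Delta_Lh$. Let the function $q(h)$ be the coefficient
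of $t^2$ in the Taylor expansion of $\kappa_{g+th}$. The map $h\mapsto q(h)$ is
quadratic and commutes with all isometries of $g$.

\begin{prop}\label{second}
Let $h$ be inert and let $k$ be a section of $\mathcal I$. The metrics
$g_t:=g+th+t^2k$ satisfy
$$
 \kappa_{g_t}=\kappa_g+t^2\big(q(h)+\delta\delta k\big)+O(t^3)
$$
uniformly on $M$, and
$$
 \int_Mq(h)\,d\vol_g=\frac14\int_M\big\langle(2-\Cas)h,h\big\rangle\,d\vol_g.
$$
\end{prop}

\Proof
Formula (\ref{lin}) gives $\kappa'(h)=0$ and $\kappa'(k)=\delta\delta k$, which
proves the expansion. For the second assertion take $k=0$. Integrating
(\ref{lin}) at the metric $g_t$ we get
$$
 \int_M\frac{\partial\kappa_{g_t}}{\partial t}\,d\vol_{g_t}
 =-\int_M\langle\Ric_{g_t},h\rangle_{g_t}\,d\vol_{g_t}.
$$
We differentiate this identity at $t=0$. The volume form is stationary because
$\tr h=0$. The derivative of the scalar product contributes
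$-2\Ric_{ij}h_{jl}h_{li}=-|h|^2$ to that of $\langle\Ric_{g_t},h\rangle_{g_t}$.
Thus
$$
 2\int_Mq(h)\,d\vol_g
 =\int_M\Big(|h|^2-\frac12\langle\Delta_Lh,h\rangle\Big)\,d\vol_g,
$$
and it remains to insert $\Delta_L=\Cas$.
\QED

\section{Extremality for compact Lie groups}

Let $G$ be a compact connected Lie group with simple Lie algebra $\g$. With its
bi-invariant metric $g$ it is the irreducible symmetric space $(G\times G)/G$.
We identify left-invariant symmetric $2$--tensors with quadratic forms on $\g$.
One factor of $G\times G$ acts trivially on these tensors, so $\Cas$ acts on them
as the Casimir operator of $\g$ with respect to its Killing form $B$.

Fix a maximal torus with Lie algebra $\mathfrak t$ and an ordering of the roots.
Let $\theta$ be the highest root and $\rho$ half the sum of the positive roots.
We write $E_\alpha$ for a root vector and $\alpha^\vee$ for the coroot of
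$\alpha$. On the representation $V_\lambda$ of highest weight $\lambda$ the
Casimir operator equals
$$
 c(\lambda):=\|\lambda+\rho\|^2-\|\rho\|^2,
$$
and $c(\theta)=1$. The lattice
$\Lambda:=\{X\in\mathfrak t\mid\exp2\pi X=1\}$ lies between the coroot lattice
and the coweight lattice. For the universal covering $\tilde G$ it is the coroot
lattice, in which $\theta^\vee$ is a shortest non-zero vector. The set
$S\subset\g$ of short vectors is the union of the adjoint orbits of the vectors
$2\pi X$, where $X$ runs through the shortest non-zero vectors of $\Lambda$.

\begin{defin}
The group $G$ is {\em Voronoi perfect} if no non-zero quadratic form on $\g$
vanishes on $S$.
\end{defin}

The next two lemmas show that the hypothesis of Lemma \ref{injlem} and the
favourable sign in Proposition \ref{second} both hold automatically when $G$ is
not Voronoi perfect.

\begin{lemma}\label{coroot}
If $\inj(G,g)=\inj(\tilde G,g)$, then $G$ is Voronoi perfect.
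\end{lemma}

\Proof
In this case $S$ contains the orbit of $2\pi\theta^\vee$. This orbit contains a
sphere in the subalgebra $\mathfrak{su}(2)$ belonging to $\theta$. So a quadratic
form $h$ vanishing on $S$ vanishes on this subalgebra and on all its conjugates.
Extending $h$ complex bilinearly, we get
$$
 h(uE_\theta,uE_{-\theta})=0
$$
for all $u$ in the adjoint group, and by analytic continuation for all $u$ in its
complexification. Replace $u$ by $un$, with $n$ in the unipotent subgroup $N$
generated by the positive root vectors. The group $N$ fixes $E_\theta$, and the
$N$--orbit of the lowest weight vector $E_{-\theta}$ spans $\g_\C$. Hence
$h(uE_\theta,\cdot)=0$ for all $u$, and $h=0$.
\QED

\begin{lemma}\label{casimir}
Every non-zero quadratic form $h$ which vanishes on $S$ satisfies
$\langle\Cas h,h\rangle<2|h|^2$.
\end{lemma}

\Proof
The forms vanishing on $S$ constitute a submodule of
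$\Sym^2\g_\C^*\cong\Sym^2\g_\C$. The representation $V_{2\theta}$ occurs once in
$\Sym^2\g^*_\C$, with highest weight vector $B(E_\theta,\cdot)^2$. This form does
not vanish on $S$, because $S$ spans $\g$. So it suffices to show that
$c(\lambda)<2$ for every other highest weight $\lambda$ of $\Sym^2\g_\C$.

Such a weight has the form $\lambda=\theta+\alpha$, where $\alpha\neq\theta$ is a
root or zero. We have
$$
 c(\theta+\alpha)=1+c(\alpha)+2\langle\theta,\alpha\rangle,
$$
and $c(\alpha)<c(\theta)=1$ since $\alpha$ is a weight of $V_\theta$ other than
the highest one. This settles the case $\langle\theta,\alpha\rangle\leq0$.

Otherwise $2\langle\theta,\alpha\rangle=\|\theta\|^2$, as $\theta$ is a long
root. Then $\beta:=\theta-\alpha$ is a positive root with
$2\langle\theta,\beta\rangle=\|\theta\|^2$. From
$c(\alpha)=1-2\langle\theta+\rho,\beta\rangle+\|\beta\|^2$ we obtain
$$
 c(\theta+\alpha)=2+\|\beta\|^2\big(1-\rho(\beta^\vee)\big).
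$$
This is less than $2$ unless $\beta$ is simple. If $\beta$ is simple, the weight
space of $2\theta-\beta$ in $\Sym^2\g_\C$ is spanned by $E_\theta E_\alpha$. This
vector is a non-zero multiple of the image of $E_\theta^2$ under $E_{-\beta}$, so
it lies in $V_{2\theta}$. Hence $2\theta-\beta$ is not a highest weight of
$\Sym^2\g_\C$.
\QED

\begin{theor}\label{crit}
Let $G$ be a compact connected simple Lie group with bi-invariant metric $g$.

{\rm(i)} Let $h\neq0$ be a quadratic form vanishing on $S$. For all small
$t\neq0$ the left-invariant metric $g_t:=g+th$ satisfies
$$
 \inj(G,g_t)=\inj(G,g),\qquad\kappa_{g_t}>\kappa_g,\qquad
 \vol(G,g_t)<\vol(G,g).
$$
In particular $g$ is not extremal unless $G$ is Voronoi perfect.

{\rm(ii)} If $G$ is Voronoi perfect, then $g$ is, up to scaling, a strict local
maximum of $\sigma$ among left-invariant metrics.
\end{theor}

\Proof
(i) The tensor $h$ is a section of $\mathcal I$. Differentiating $h(X,X)=0$ along
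the adjoint orbit of $X\in S$ gives $h(X,[X,Y])=0$ for all $Y\in\g$. Since
$\nabla_XY=\frac12[X,Y]$ for left-invariant vector fields, this says
$(\nabla_Xh)(X,Y)=0$. So $h$ is inert. By Lemma \ref{coroot} we have
$\inj(G,g)<\inj(\tilde G,g)$, and Lemma \ref{injlem} with $s=0$ shows that the
injectivity radius does not change. The function $q(h)$ is constant by left
invariance, and it is positive by Proposition \ref{second} and Lemma
\ref{casimir}. Finally $h$ is trace free and non-zero, so $\det(1+th)<1$ by the
inequality of arithmetic and geometric means.

(ii) After scaling, a left-invariant metric near $g$ has the form $g'=g+h$ with
$\tr h=0$. Let $X$ be a minimum of $g'(X,X)$ on $S$. Then $g'(X,[X,Y])=0$ for all
$Y$, so by the Koszul formula $s\mapsto\exp sX$ is a closed geodesic of $g'$.
Therefore
$$
 4\inj(G,g')^2\ \leq\ \ell^2+\min_{X\in S}h(X,X).
$$
A non-zero trace free form has mean zero on each orbit in $S$, and it does not
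vanish on all of $S$. So its minimum on $S$ is negative. By homogeneity and
compactness this minimum is at most $-a|h|$, with a constant $a>0$. On the other
hand $\kappa'(h)$ is a constant function, and its integral vanishes by
(\ref{lin}). Thus $\kappa_{g'}=\kappa_g+O(|h|^2)$, and
$\sigma(G,g')<\sigma(G,g)$ for small $h\neq0$.
\QED

It remains to find the groups to which the first case applies.

\begin{theor}\label{list}
The compact connected simple Lie groups which are not Voronoi perfect are
$$
 \SO(n)\ (n\geq5),\qquad\PSO(2m)\ (m\geq5),\qquad\PU(n)\ (n\geq4),
$$
the groups $\SU(6)/\{\pm1\}$ and $\Sp(3)/\{\pm1\}$, and the half-spin quotient of
$\Spin(12)$.
\end{theor}

\Proof
Rescale the norm on $\mathfrak t$ so that $\|\theta^\vee\|^2=2$. By Lemma
\ref{coroot} we need only consider groups for which $\Lambda$ contains a non-zero
vector of squared norm less than $2$. The shortest vectors in a non-trivial class
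of coweights modulo coroots form the Weyl orbit of a minuscule coweight. The
squared norms of these coweights are
$$
 \begin{array}{c|c|c|c|c|c}
 A_{n-1}&B_m&C_m&D_m&E_6&E_7\\ \hline
 j(n-j)/n\quad(0<j<n)&1&m/2&1,\ m/4,\ m/4&4/3&3/2
 \end{array}
$$
For $\SU(n)/\Z_d$ the classes occurring in $\Lambda$ are those where $j$ is a
multiple of $n/d$. Taking the low-dimensional isomorphisms into account, we are
left with the groups in the statement and with
\begin{equation}\label{rest}
 \PU(2),\quad\PU(3),\quad\PSO(8),\quad E_6/\Z_3,\quad E_7/\Z_2,\quad
 \SU(n)/\Z_{n/2}\ \ (n\geq6\mbox{ even}).
\end{equation}

For the groups in the statement we exhibit quadratic forms vanishing on $S$. For
$\SO(n)$, and for $\PSO(2m)$ with $m\geq5$, the short vectors are decomposable
elements of $\Lambda^2\R^n$ and $\Lambda^2\R^{2m}$ respectively. So we may take
$h(X,X)=\Omega(X\wedge X)$ for any non-zero $4$--form $\Omega$. For $\PU(n)$ each
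short vector $X$ is the sum of a scalar matrix and a matrix of rank one. For
$n\geq4$ the real part of the minor $X_{13}X_{24}-X_{14}X_{23}$ thus vanishes on
$S$. For the remaining three groups the short vectors, viewed as complex,
quaternionic or real matrices, satisfy $X^2=-\pi^2$. Here we take the real part of
an off-diagonal entry of $X^2$.

For the groups (\ref{rest}) we claim that $\Lambda$ is a perfect lattice, i.e.\
that no non-zero quadratic form on $\mathfrak t$ vanishes on its shortest vectors.
A form vanishing on $S$ then vanishes on every conjugate of $\mathfrak t$, hence
on $\g$. In the first five cases $\Lambda$ is similar to $A_1$, $A_2$, $D_4$,
$E_6^*$ and $E_7^*$, and these lattices are perfect (\cite{CS}). In the last case
identify $\mathfrak t$ with $\R^n/\R(1,\dots,1)$. The shortest vectors are
$\pm(e_a+e_b)$, $a\neq b$. A form $Q$ vanishing on them has entries
$Q_{ab}=-\frac12(Q_{aa}+Q_{bb})$ for $a\neq b$. As the row sums of $Q$ vanish, we
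get $(4-n)Q_{aa}=\sum_bQ_{bb}$ for all $a$. For $n\geq6$ this forces $Q=0$.
\QED

{\bf Example:} For $\SO(8)$ there is also a competitor far from the bi-invariant
metric. Scale the metric of $\SO(n)$ so that $|e_1\wedge e_2|=1$. Then the
injectivity radius is $\pi$ and $\kappa=n(n-1)(n-2)/4$, so
$\sigma(\SO(8),g)=84\pi^2$. Octonion multiplication provides a section of
$\SO(8)\to S^7$, hence a diffeomorphism $\SO(8)\cong\SO(7)\times S^7$. The
product metric with the unit sphere has injectivity radius $\pi$ and scalar
curvature $\frac{105}2+42$. It increases $\sigma$ by the factor $9/8$.

\section{The Grassmannian case}

Let $M=\Gr_p(\R^n)$ be the Grassmannian of unoriented $p$--planes, with $n\geq6$
and $r:=\min\{p,n-p\}\geq2$. It is an irreducible symmetric space, and $\tilde M$
is the Grassmannian of oriented planes. We identify $T_VM$ with
$V\wedge V^\perp\subset\Lambda^2\R^n=\mathfrak{so}(n)$. Every tangent vector has
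the form $\sum_{a=1}^r\vartheta_a\,v_a\wedge w_a$ with orthonormal $v_a\in V$ and
$w_a\in V^\perp$. The corresponding geodesic closes up at time $1$ in $M$ if and
only if all $\vartheta_a$ lie in $\pi\Z$. It closes up in $\tilde M$ if and only
if in addition $\sum\vartheta_a\in2\pi\Z$. Hence the short vectors are the
decomposable vectors $\pi\,v\wedge w$, and
$$
 \inj(\tilde M,g)=\sqrt2\,\inj(M,g).
$$

For a $4$--form $\Omega$ on $\R^n$ define $h_\Omega(X,Y):=\Omega(X\wedge Y)$ for
$X,Y\in T_VM$. This is a section of $\mathcal I$. It is non-zero if
$\Omega\neq0$, since for any four orthonormal vectors there is a plane $V$
containing the first two and orthogonal to the other two. Parallel transport
along the short geodesic with velocity $X=\pi\,v\wedge w$ is given by the
rotations $R_s=\exp sX$. These fix $X$ and induce the identity on
$\R^n/\langle v,w\rangle$. So $\Omega(X\wedge R_sY)$ does not depend on $s$, which
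means that $h_\Omega$ is inert.

The map $\Omega\mapsto h_\Omega$ is ${\bf O}(n)$--equivariant, and the Casimir
operator of $\Lambda^4\R^n$ equals $2(n-4)/(n-2)$. By Proposition \ref{second},
\begin{equation}\label{mean}
 \int_Mq(h_\Omega)\,d\vol_g=\frac1{n-2}\int_M|h_\Omega|^2\,d\vol_g\ >\ 0
 \qquad\mbox{for }\Omega\neq0.
\end{equation}
We now distribute this gain evenly over $M$.

\begin{lemma}\label{correct}
Assume that the symmetric matrix $\sum_{a,b,c}\Omega_{iabc}\Omega_{jabc}$ is a
multiple of the identity. Then there is a section $k$ of $\mathcal I$ such that
$q(h_\Omega)+\delta\delta k$ is constant.
\end{lemma}

\Proof
By \cite{JC}, the space $L^2(M)$ is the multiplicity free sum of irreducible
${\bf O}(n)$--modules of highest weights $2\mu$, where $\mu$ runs through the
partitions with at most $r$ parts. The function $q(h_\Omega)$ is the image of
$\Omega\otimes\Omega$ under an equivariant linear map. All coordinates of the
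weights of $\Lambda^4\R^n\otimes\Lambda^4\R^n$ are at most $2$. Hence
$$
 q(h_\Omega)=u_0+u_1+\dots+u_r,\qquad u_j\in\mathcal H_j,
$$
where $\mathcal H_j$ is the module whose highest weight
$(2,\dots,2,0,\dots,0)$ has $j$ non-zero entries. The function $u_0$ is constant.
The module $\mathcal H_1$ is isomorphic to the space of trace free symmetric
matrices. By the first fundamental theorem of invariant theory for ${\bf O}(n)$,
every equivariant quadratic map from $4$--forms to this space is a multiple of
the trace free part of $\sum\Omega_{iabc}\Omega_{jabc}$. So $u_1=0$.

Let $P$ be the orthogonal projection of $\Sym^2T^*M$ onto $\mathcal I$. The
invariant operator $u\mapsto\delta\delta P\nabla^2u$ acts on $\mathcal H_j$ as a
scalar $\lambda_j$, and integration by parts gives
$\lambda_j\|u\|^2=\|P\nabla^2u\|^2$. We shall show that $\lambda_j\neq0$ for
$2\leq j\leq r$. Then
$$
 k:=-\sum_{j=2}^r\lambda_j^{-1}P\nabla^2u_j
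$$
has the required property.

Fix $V\in M$ and orthonormal vectors $v_a\in V$, $w_a\in V^\perp$ for
$1\leq a\leq j$, and set $z_a:=v_a+iw_a$. Extend the scalar product complex
bilinearly, and let $\Pi_W$ be the orthogonal projection onto a plane $W$. The
vectors $z_a$ span an isotropic subspace, so
$$
 u(W):=\det\big(\langle\Pi_Wz_a,z_b\rangle\big)_{1\leq a,b\leq j}
$$
is a highest weight vector of $\mathcal H_j\otimes\C$. Write $W$ as the graph of
a linear map $X:V\to V^\perp$. The geodesic symmetry at $V$ acts in this chart as
$X\mapsto-X$, so the Christoffel symbols vanish at $X=0$. We have
$$
 \Pi_W=\Pi_V+(X+X^T)+(XX^T-X^TX)+O(|X|^3).
$$
With $x_{ab}:=\langle Xv_a,w_b\rangle$ this gives
$$
 \langle\Pi_Wz_a,z_b\rangle=\delta_{ab}+i(x_{ab}+x_{ba})
 -\langle Xv_a,Xv_b\rangle-\langle X^Tw_a,X^Tw_b\rangle+O(|X|^3).
$$
The quadratic term in the Taylor expansion of $u$ is therefore
$$
 -\sum_a\big(|Xv_a|^2+|X^Tw_a|^2\big)
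 -\sum_{a<b}\big(4x_{aa}x_{bb}-(x_{ab}+x_{ba})^2\big),
$$
and at $X=0$ we find
$$
 \frac{\partial^2u}{\partial x_{11}\partial x_{22}}
 -\frac{\partial^2u}{\partial x_{12}\partial x_{21}}=-6.
$$
Up to a non-zero factor, the left hand side is the scalar product of $\nabla^2u$
with the quadratic form $x_{11}x_{22}-x_{12}x_{21}$. This form vanishes on maps of
rank one, so it belongs to $\mathcal I$. Hence $P\nabla^2u\neq0$.
\QED

\begin{theor}\label{grass}
Let $n\geq6$ and $2\leq p\leq n-2$. There is a smooth family of metrics $g_t$ on
$\Gr_p(\R^n)$, with $g_0$ the symmetric metric, such that
$$
 \sigma(\Gr_p(\R^n),g_t)>\sigma(\Gr_p(\R^n),g_0)
$$
for all small $t\neq0$.
\end{theor}

\Proof
Consider a sum of monomials $e^I$, where any two of the index sets $I$ have at
most two elements in common and every index occurs equally often. Such a form
satisfies the hypothesis of Lemma \ref{correct}. For $n=6$ we take
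$\Omega=e^{1234}+e^{1256}+e^{3456}$. For $n\geq7$ we take
$$
 \Omega=\sum_{i\in\Z/n}e^i\wedge e^{i+1}\wedge e^{i+2}\wedge e^{i+4},
$$
which is of this type because each non-zero residue occurs at most twice as a
difference of two elements of $\{0,1,2,4\}$.

Choose $k$ as in Lemma \ref{correct} and set $g_t:=g+th_\Omega+t^2k$. The constant
$\bar q:=q(h_\Omega)+\delta\delta k$ is the mean value of $q(h_\Omega)$, so it is
positive by (\ref{mean}). Proposition \ref{second} and Lemma \ref{injlem} with
$s=t^2$ give
$$
 \min_M\kappa_{g_t}=\kappa_g+\bar q\,t^2+O(t^3),\qquad
 \inj(M,g_t)=\inj(M,g)+O(t^4).
$$
Thus $\sigma(M,g_t)=\sigma(M,g)+\bar q\inj(M,g)^2\,t^2+O(t^3)$.
\QED

{\bf Example:} The stabilizer $G_2$ of the coassociative $4$--form acts
transitively on $\Gr_2(\R^7)$. The stabilizer $\Spin(7)$ of the Cayley form acts
transitively on $\Gr_2(\R^8)$ and on $\Gr_3(\R^8)$. For these forms $q(h_\Omega)$
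is constant and no correction is needed. As in the group case, the metrics
$g+th_\Omega$ with small $t\neq0$ are homogeneous, have exactly the injectivity
radius of $g$, and have larger scalar curvature.

\end{document}
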